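# The Space Complexity of Static Long-Lived Timestamps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number of read/write registers that $n$ asynchronous processes need to implement a long-lived timestamp object. The best known bounds are $\lfloor n/6\rfloor$ from below and $n-1$ from above. We determine the exact number for static implementations, in which the comparison of two timestamps is a fixed function of the timestamps. The number is $\lceil n/2\rceil$.

Our first contribution is a wait-free algorithm whose completed operations may be erased from the memory, but only in a way that later operations can detect. We instantiate it twice. Comparing vectors by majority yields static timestamps from $\lceil n/2\rceil$ registers. This comparison is not transitive, so we also construct totally ordered timestamps, using $\lfloor 8n/9\rfloor+1$ registers. We then prove that $\lceil n/2\rceil$ registers are necessary for every static implementation, and that $\lceil n/3\rceil$ are necessary even if comparisons may access the shared memory. The lower bounds assume only nondeterministic solo termination.

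**Keywords:** timestamps, shared memory, space complexity, covering arguments

## 1 Introduction

A timestamp object lets asynchronous processes label events and later recover the order in which the events occurred. Timestamps underlie first-come-first-served mutual exclusion [13] and the construction of multi-writer registers [17]. The object has two operations. A call to getTS returns a timestamp, and Compare must correctly order the timestamps of any two calls that did not overlap. The object is *long-lived* if a process may call getTS any number of times.

With one register per process the problem is easy. A process reads all registers, adds one to the maximum, and writes the result to its own register. With fewer registers, processes have to share. A process may then decide on a write and be delayed just before performing it, in which case it *covers* the register. Once all registers are covered, the delayed writes can remove every trace of an operation that ran to completion in the meantime. The next operation must still obtain a later timestamp.

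Ellen, Fatourou and Ruppert [5] began the study of the space needed for this task. They proved that $n$ registers are necessary if the timestamps come from a nowhere dense order such as the integers. For other universes, they gave a wait-free algorithm with $n-1$ registers and an $\Omega(\sqrt n)$ lower bound. Helmi, Higham, Pacheco and Woelfel [10] raised the lower bound to $\lfloor n/6\rfloor$. To our knowledge, neither bound has been improved since. In particular, it was open whether sharing can save more than one register.

**Problem Statement.** We consider the following question.

> *Space Complexity of Long-Lived Timestamps:*
> Given $n\ge2$, what is the least number of read/write registers from which $n$ processes can implement a long-lived timestamp object?

**The Classes of Implementations.** The answer may depend on what Compare is allowed to do. In the *general* definition of [5, 10], it may access the shared memory. We call an implementation *static* if Compare is a fixed function of its two arguments. We call it *ordered* if this function is moreover a strict total order. (In [10], the word static is used for partial orders. Since every partial order extends to a total one, that is our ordered class.) Static timestamps can be stored or sent elsewhere and compared without further communication. Ordered timestamps can also be sorted, even when the calls were concurrent.

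**Contributions.** We settle the static case and narrow the other two from both sides. The earlier bounds were $\lfloor n/6\rfloor$ and $n-1$ in every row of the table.

| Class | Lower bound | Upper bound |
|---|---|---|
| general | $\lceil n/3\rceil$ | $\lceil n/2\rceil$ |
| **static** | $\lceil n/2\rceil$ | $\lceil n/2\rceil$ |
| ordered | $\lceil n/2\rceil$ | $\lfloor 8n/9\rfloor+1$ |

**A Wait-Free Core.** Section 3 gives an algorithm that works with any number $m$ of registers and makes no attempt to prevent erasure. We show that an operation which misses a completed operation learns instead of new writes by $m$ distinct processes.

**Static Setting.** If fewer than $2m$ processes write, then $m$ processes are a majority. Section 4 uses this to compare timestamps by a vote among the coordinates of a vector clock. One further process can be served without writing at all, so $m$ registers serve $2m$ processes.

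**Ordered Setting.** Majority comparison has cycles, which the specification permits. Section 5 shows that a linear saving is possible without them. The timestamps are pairs of integers in lexicographic order, and the algorithm uses fewer than $n-1$ registers for all $n\ge19$.

**Lower Bounds.** Section 6 proves that $n\le 2m+k$ whenever Compare reads from a fixed set of $k$ of the $m$ registers. The cases $k=0$ and $k=m$ give the bounds in the table. The proof applies Hall's theorem to an extremal product set of reachable configurations.

**Related Work.** The closest papers are [5] and [10]. Both also treat variants that we leave aside, namely anonymous processes [5] and one-shot objects [10].

*Covering arguments.* The technique is due to Burns and Lynch [2]. Our Lemma 15 is a variant of the central lemma of [5], quoted as Lemma 2.1 in [10]. Inserting hidden steps into the past of a process is the main device of [10] and of the revisionist simulations of Ellen, Gelashvili and Zhu [6]. The induction in [10] spends two processes for each process that it makes cover a register. Our argument avoids this loss.

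*Algorithms.* We use logical clocks [14] and vector clocks [8, 15]. Double collects and the borrowing of a concurrent operation's result come from Afek et al. [1]. The idea of letting one process get by without writing is from [5]. Rewriting one's knowledge until it appears in all registers is used to simulate single-writer memory [3, 4, 11]. Those algorithms have at least $n$ registers and rely on a count showing that erasure is impossible. Our Lemma 11 is a count of the same kind.

*Other timestamp models.* Non-transitive comparison is familiar from the bounded timestamps of Israeli and Li [12], where only recent timestamps need to be comparable. Panda, Shenker, Toueg and Zhang [16] study the latency of timestamp objects in message-passing systems.

## 2 The Shared-Memory Model

We use the model of [5, 10].

### 2.1 Processes and Registers

There are $n\ge2$ processes $1,\dots,n$ and $m$ atomic multi-writer registers $r_1,\dots,r_m$ of unbounded capacity. Each process is a possibly nondeterministic state machine. A *step* is a read, a write, or the invocation or response of an operation.

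A *configuration* $(M,s_1,\dots,s_n)$ consists of the register contents $M$ and the states of the processes. It is *reachable* if some execution leads to it from the initial configuration. An execution is *solo* if all its steps belong to one process $p$. Whether it can be performed from a configuration depends only on $M$ and $s_p$. A state *covers* a register if a write to that register is enabled in the state.

### 2.2 Timestamp Objects

A process that is not executing an operation may call getTS, or call Compare on timestamps returned earlier. We write $g\to g'$ if the call $g$ returns before the call $g'$ is invoked.

**Definition 1.** An implementation is *correct* if the following holds in every execution. If $g\to g'$ are getTS calls that return $T$ and $T'$, then every later call $\mathrm{Compare}(T,T')$ returns true and every later call $\mathrm{Compare}(T',T)$ returns false.

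An implementation is *wait-free* if no process takes infinitely many steps in a single call. It satisfies *nondeterministic solo termination* [7] if, from every reachable configuration, every pending call can be completed by some finite solo execution. Our algorithms are deterministic and wait-free. Our lower bound assumes only the second condition, so it also applies to obstruction-free and to randomized wait-free implementations.

## 3 A Wait-Free Core

This section presents the algorithm behind both upper bounds. We first describe it, then analyze what happens when an operation is erased, and finally prove termination.

### 3.1 The Algorithm

Let $m\ge1$ and $w\in\{n-1,n\}$. The processes $1,\dots,w$ are *writers*. If $w=n-1$, then process $n$ is the *observer*, which never writes.

*Vectors* have one coordinate in $\mathbb N$ for each writer. We write $\le$ for the componentwise order, $\sqcup$ for the componentwise maximum, and $u<v$ if $u\le v$ and $u\ne v$. Each process keeps three variables across calls:

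- a vector $K$, initially zero;
- a call counter $\mathit{op}$, initially zero;
- its last timestamp $\mathit{last}$, initially $\bot$.

A register holds a *record* $x=(x.\mathit{id},x.\mathit{op},x.\mathit{last},x.\mathit{vec})$. The *clock* of $x$ is $\mathrm{clock}(x)=x.\mathit{vec}[x.\mathit{id}]$. The initial records have no writer, the zero vector, and clock $0$.

The code for process $p$ follows. The command finish($T$) sets $\mathit{last}:=T$ and ends the current getTS call with result $T$, even when it is executed inside scan. We regard put as a single step.

```
getTS():
 1   op := op + 1;  F := collect()
 2   X := scan()
 3   if p is the observer: finish((op, K, X[1].vec, ..., X[m].vec))
 4   put(1);  U := K
 5   loop
 6       X := scan()
 7       if X[i].vec ≥ U for all i: finish(U)
 8       put(i), for the least i such that X[i].vec ≥ U fails

scan():
 9   repeat
10       Y := collect();  X := collect()
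11       N := the records read so far in this getTS call that are not in F
12       if some x, x' in N have x.id = x'.id and x'.op ≥ x.op + 2:
             finish(x'.last)
13   until X = Y
14   return X

collect():
15   read r_1, ..., r_m into X[1], ..., X[m]
16   K := K ⊔ X[1].vec ⊔ ... ⊔ X[m].vec;  return X

put(i):
17   K[p] := 1 + max{ K[q] : q is a writer }
18   write (p, op, last, K) to r_i
```

The vector $U$ is the *target* of the call. A call that finishes in line 3 or 7 is *direct*. A call that finishes in line 12 *borrows* its result.

**Example 2.** Let $m=2$ and $w=3$.

1. Process 3 writes the vector $(0,0,1)$ to $r_1$, scans, and stops just before writing $(0,0,2)$ to $r_2$.
2. Process 2 scans and stops just before writing $(0,2,1)$ to $r_1$.
3. Process 1 runs alone and returns $(2,0,1)$.
4. The two delayed writes take place. The memory now holds no trace of process 1.
5. Process 3 completes its call and makes another one, which returns $(0,2,3)$.

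The last timestamp has lost the first coordinate of $(2,0,1)$. It is larger in the other two, because the erasure took writes by two distinct processes.

### 3.2 Erasure

Fix an execution. The clocks of each writer strictly increase, so no record is written twice. A record therefore stays in memory for one interval of time.

By a *scan* we mean an instance of the procedure that reaches line 14. Its last two collects agree, so at the end of the first of them the memory holds exactly the returned records. We place the scan at this point of the execution, and say that it *contains* these records. For a scan $\sigma$, let $K(\sigma)$ be the scanner's vector when the scan returns.

The *parent* of a written record is the last scan that its writer performed before the write. Distinct records have distinct parents. A record *straddles* a scan $\tau$ if it is written after $\tau$ and its parent is $\tau$ or precedes $\tau$. Each process has at most one record that straddles $\tau$.

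**Lemma 3.**

- (a) If $\sigma$ contains $x$, then $x.\mathit{vec}\le K(\sigma)$.
- (b) If $\sigma$ is the parent of $x$, then $K(\sigma)\le x.\mathit{vec}$, and $\mathrm{clock}(x)>K(\sigma)[q]$ for every writer $q$.
- (c) If $x$ is written after $\sigma$, then $\mathrm{clock}(x)>K(\sigma)[x.\mathit{id}]$.

*Proof.* Parts (a) and (b) follow from lines 16–18. For (c), note that every record the scanner has read by the end of $\sigma$ was written before the point of $\sigma$. Coordinate $q$ of a vector gets a new value only in a put by $q$, and is otherwise copied. Hence $K(\sigma)[q]$ is zero or the clock of a record that $q$ wrote before $\sigma$. Later records of $q$ have larger clocks. ∎

Call a scan *blind* if its records have $m$ distinct writers and $x.\mathit{vec}[x'.\mathit{id}]<\mathrm{clock}(x')$ for any two distinct records $x,x'$ in it. Informally, none of the records knows of another. The next lemma says that whoever misses the entire content of the memory learns of a new blind scan.

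**Lemma 4 (Erasure).** Let $\tau$ be a scan and $\sigma$ a later scan. There is a scan $\sigma'$ after $\tau$, with $K(\sigma')\le K(\sigma)$, each of whose records is contained in $\tau$ or straddles $\tau$. Moreover, at least one of the following holds.

1. $K(\sigma)\ge x.\mathit{vec}$ for some record $x$ in $\tau$.
2. The scan $\sigma'$ is blind, all its records are written after $\tau$, and $K(\sigma)$ exceeds $K(\tau)$ in at least $m$ writer coordinates.

*Proof.* Let $\sigma'$ be the earliest scan after $\tau$ with $K(\sigma')\le K(\sigma)$. It exists because $\sigma$ is a candidate. Consider a record $x$ in $\sigma'$. If $x$ is initial or was written before $\tau$, then $\tau$ contains it. Otherwise its parent $\pi$ precedes $\sigma'$ and satisfies
$$K(\pi)\le x.\mathit{vec}\le K(\sigma')\le K(\sigma).$$
By the choice of $\sigma'$, the scan $\pi$ is not after $\tau$. So $x$ straddles $\tau$.

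If some record of $\sigma'$ is contained in $\tau$, then the first alternative holds. Otherwise all $m$ records straddle $\tau$, so they have distinct writers. Let $x\ne x'$ be two of them, and let $\pi$ be the parent of $x$. Since $x'$ is written after $\pi$, Lemma 3(c) gives
$$x.\mathit{vec}[x'.\mathit{id}]=K(\pi)[x'.\mathit{id}]<\mathrm{clock}(x').$$
Thus $\sigma'$ is blind. Finally, each of its records $x$ satisfies $K(\sigma)[x.\mathit{id}]\ge\mathrm{clock}(x)>K(\tau)[x.\mathit{id}]$. ∎

### 3.3 Borrowing and Termination

We first show that borrowed results need no separate correctness argument.

**Lemma 5.** Every completed getTS call $g$ returns the result of a direct call whose interval is contained in that of $g$.

*Proof.* We use induction on the time at which $g$ returns. A direct call is its own witness.

Suppose that $g$ borrows because of records $x,x'$ with writer $q$. The record $x$ was written after $g$ began, since otherwise it would be in $F$. So the calls of $q$ with numbers above $x.\mathit{op}$ begin after $g$ does. The value $x'.\mathit{last}$ is the result of call number $x'.\mathit{op}-1>x.\mathit{op}$ of $q$. That call returned before $x'$ was written, so it lies within $g$. The induction hypothesis applies to it. ∎

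If $g\to g'$, the same relation holds between the direct calls given by Lemma 5. It therefore suffices to check Definition 1 for direct calls.

**Lemma 6.** The procedure getTS is wait-free.

*Proof.* Fix an infinite execution. Call a process *stuck* if it takes infinitely many steps in one call. Let $Z$ be the set of stuck writers that execute line 4 in that call, and let $U_q$ be the target of $q\in Z$ in that call. We use two observations.

(i) *A stuck process reads only finitely many distinct records with writers outside $Z$.* A writer $q\notin Z$ writes finitely many records in each call. So infinitely many records of $q$ would have unbounded $\mathit{op}$ fields, and the reader would finish in line 12.

(ii) *If a stuck process reads only finitely many distinct records, then each of its instances of scan returns.* An overwritten record never reappears, so eventually all collects of the process agree.

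Suppose that some process is stuck and $Z=\emptyset$. By (i) and (ii), the process gets past line 2. It then finishes in line 3 or belongs to $Z$, a contradiction.

Now suppose that $Z\neq\emptyset$. For $p\in Z$, let $D(p)$ be the set of $q\in Z$ such that eventually the vector $K$ of $p$ is at least $U_q$. Note that $p\in D(p)$. Call a record of $q\in Z$ *mature* if its vector is at least $U_{q'}$ for all $q'\in D(q)$. Since $K$ never decreases, all but finitely many records of $q$ are mature. If $p\in Z$ reads a mature record of $q$, then $D(q)\subseteq D(p)$.

Let $D$ be inclusion-minimal among the sets $D(p)$, and let $G=\{p\in Z: D(p)=D\}$. Consider $p\in G$. By (i) and the minimality of $D$, all but finitely many of the records that $p$ reads are mature records of members of $G$. These have vectors at least $U_p$, because $p\in D$.

Each execution of line 8 by $p$ is caused by a record whose vector is not at least $U_p$. After the put, that record is no longer in memory. Hence $p$ writes only finitely often.

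This holds for every member of $G$, so each $p\in G$ reads only finitely many distinct records. By (ii), all its instances of scan return. It therefore executes line 8 infinitely often, a contradiction. ∎

## 4 Timestamps with Majority Comparison

In this section we equip the core with a static Compare.

**Theorem 7.** For every $n\ge2$, there is a wait-free static timestamp implementation for $n$ processes that uses $\lceil n/2\rceil$ registers.

Set $m=\lceil n/2\rceil$ and $w=2m-1$. If $n$ is odd, all processes are writers. If $n$ is even, there is one observer.

**The Majority Relation.** For vectors $u,v$, define
$$u\prec v\quad\text{iff}\quad |\{q: u[q]<v[q]\}|>|\{q:u[q]>v[q]\}|.$$
This relation is asymmetric. It holds if $u<v$. Since there are only $2m-1$ coordinates, it also holds if $v$ exceeds $u$ in at least $m$ of them.

**The Comparison.** A timestamp is either a vector $U$ or an observer tuple $T=(j,V,A_1,\dots,A_m)$. We define Compare as follows.

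- For two vectors, $\mathrm{Compare}(U,U')$ is true iff $U\prec U'$.
- For two tuples, $\mathrm{Compare}(T,T')$ is true iff $j<j'$.
- $\mathrm{Compare}(T,U)$ is true iff $V\prec U$ or $A_i<U$ for some $i$.
- $\mathrm{Compare}(U,T)$ is the negation of $\mathrm{Compare}(T,U)$.

No pair of timestamps is compared as true in both directions. Theorem 7 thus follows from Lemmas 5 and 6 together with the next lemma.

**Lemma 8.** If $g\to g'$ are direct calls, then Compare returns true on the result of $g$ and the result of $g'$, in this order.

*Proof.* Let $\tau$ be the last scan of $g$, with vectors $A_1,\dots,A_m$. Let $\sigma$ be the first scan of $g'$. By Lemma 4,
$$K(\sigma)\ge A_i\text{ for some } i,\quad\text{or}\quad K(\sigma)\text{ exceeds }K(\tau)\text{ in at least } m\text{ coordinates.}\tag{$*$}$$
If $g$ is a writer's call with target $U$, then $U\le A_i\le K(\tau)$ for all $i$. If $g'$ is a writer's call with target $U'$, then $U'\ge K(\sigma)$. In that case $U'$ is also the vector of a record written after $\tau$, so $U'\not\le K(\tau)$ by Lemma 3(c). We distinguish four cases.

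*Writer, then writer.* By $(*)$, either $U<U'$ or $U'$ exceeds $U$ in at least $m$ coordinates. Hence $U\prec U'$.

*Observer, then writer.* The result of $g$ is $(j,K(\tau),A_1,\dots,A_m)$. By $(*)$, either $A_i<U'$ for some $i$, or $K(\tau)\prec U'$.

*Writer, then observer.* The result of $g'$ is $T'=(j',K(\sigma),A'_1,\dots,A'_m)$. By $(*)$, either $K(\sigma)\ge U$ or $U\prec K(\sigma)$. So $K(\sigma)\prec U$ is false.

Each $A'_i$ either equals $A_i$, and is then at least $U$, or belongs to a record written after $\tau$, and then $A_i'\not\le K(\tau)$. So $A'_i<U$ is false as well. Hence $\mathrm{Compare}(T',U)$ is false and $\mathrm{Compare}(U,T')$ is true.

*Observer, then observer.* The call counter increases. ∎

## 5 Timestamps with a Total Order

The relation $\prec$ has cycles, for example $(1,2,3)\prec(2,3,1)\prec(3,1,2)\prec(1,2,3)$. We now show that a constant fraction of the registers can be saved with a total order.

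**Theorem 9.** For every $n\ge2$, there is a wait-free timestamp implementation for $n$ processes that uses $\lfloor 8n/9\rfloor+1$ registers and whose timestamps are ordered as in $\mathbb N\times\mathbb N$ with the lexicographic order.

Set $w=n$, $m=\lfloor 8n/9\rfloor+1$ and $d=n-m$. Then $9m>8n$, which is equivalent to
$$\tfrac32\,(m-2d)>n.\tag{1}$$

The second component of a timestamp will be a clock. Clocks order two calls correctly unless the first is erased, and an erasure produces a blind scan. We give every blind scan a *rank*, and use the highest known rank as the first component. The main task is to make ranks increase although a blind scan may itself be forgotten.

### 5.1 Certificates and Ranks

We add two coordinates, $\mathit{cert}$ and $\mathit{era}$, to all vectors. They take part in $\le$ and $\sqcup$ like the other coordinates, but not in the maximum in line 17.

**Definition 10.** Let $\ell\ge1$. Suppose that a scan contains exactly $a$ records with clock at least $\ell$, and that these have $b$ distinct writers. The scan *certifies* $\ell$ if $a+b>n$.

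For a blind scan $\tau$, let $\lambda(\tau)$ be the $(d+1)$-th smallest clock among its records, counted with multiplicity. Let $c(\tau)$ be the largest $\mathit{cert}$ coordinate among its records. Its *rank* is
$$\mathrm{rank}(\tau)=\min\{2\lambda(\tau),\ 2c(\tau)+1\}\ \ge 1.$$

We make the following changes to the core.

- Just before a scan returns in line 14, the process raises $K[\mathit{cert}]$ to at least every $\ell$ that the scan certifies. If the scan is blind, it also raises $K[\mathit{era}]$ to at least its rank. The vector $K(\sigma)$ includes these updates.
- In line 7, process $p$ finishes with the pair $(U[\mathit{era}],U[p])$.

Compare is the strict lexicographic order. The updates only increase $K$ and leave the writer coordinates alone, so Lemmas 3–6 hold with the same proofs.

A certified value cannot be erased.

**Lemma 11.** If a scan $\sigma$ certifies $\ell$, then every later scan contains a record with clock at least $\ell$.

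*Proof.* Let $a,b$ be as in Definition 10, and suppose that $\sigma''$ is the first later scan without such a record. The $a$ registers with high clocks in $\sigma$ hold records with clocks below $\ell$ in $\sigma''$. These records were written after $\sigma$.

Their parents precede $\sigma''$ and, by Lemma 3, contain no clock of at least $\ell$. By the choice of $\sigma''$, the parents precede $\sigma$. So the $a$ records straddle $\sigma$ and have distinct writers. None of these writers is among the $b$ processes that had already reached clock $\ell$. Hence $a+b\le n$, a contradiction. ∎

### 5.2 Ranks Increase

Two blind scans have at least $m-d$ writers in common. The common writers turn a certificate of the first scan into high clocks in the second, and high clocks of the first scan into a certificate in the second.

**Lemma 12.** Let $\tau,\tau'$ be blind scans such that all records of $\tau'$ are written after $\tau$. Then $\mathrm{rank}(\tau')>\mathrm{rank}(\tau)$.

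*Proof.* Write $\lambda=\lambda(\tau)$, $c=c(\tau)$ and $\ell=\min\{\lambda,c+1\}\ge1$. Call the $m$ writers of $\tau$ *members*, and let $x_q$ be the record of member $q$ in $\tau$. Exactly $d$ processes are not members.

**Step 1: Every record that a member $q$ writes after $x_q$ has clock at least $c+1$.** This is clear if $c=0$. Otherwise, let $u$ be a member with $x_u.\mathit{vec}[\mathit{cert}]=c$, and let $\pi$ be the parent of $x_u$. Values of $\mathit{cert}$ arise only from certifying scans, so $c$ is certified by $\pi$ or by an earlier scan.

We claim that $x_q$ is written after $\pi$. This is clear if $q=u$. Suppose that $q\ne u$ and $x_q$ is written before $\pi$. The record $x_q$ stays in memory until $\tau$, and $\pi$ precedes $\tau$, so $\pi$ contains $x_q$. Then $x_u.\mathit{vec}[q]\ge\mathrm{clock}(x_q)$, contrary to the blindness of $\tau$.

Every later record of $q$ therefore has a parent after $\pi$. By Lemma 11, this parent contains a clock of at least $c$. Lemma 3 completes the step.

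At most $d$ records of $\tau'$ are written by non-members, so Step 1 gives
$$\lambda(\tau')\ge c+1.\tag{2}$$

**Step 2: $c(\tau')\ge\ell$.** Let $H$ be the set of members $q$ that satisfy $\mathrm{clock}(x_q)\ge\ell$ and also have a record in $\tau'$. Each of the two conditions excludes at most $d$ members, so $|H|\ge m-2d>0$.

Let $p\in H$ be the one whose record $x_p$ is written last. Let $\sigma$ be the parent of the record of $p$ in $\tau'$. Then $\sigma$ comes after the write of $x_p$. It suffices to show that $K(\sigma)[\mathit{cert}]\ge\ell$.

Suppose first that $\sigma$ equals or precedes $\tau$. Then $\sigma$ contains $x_q$ for all $q\in H$. By (1) we have $2|H|>n$, so $\sigma$ certifies $\ell$.

Suppose now that $\sigma$ is after $\tau$. Take $\sigma'$ from Lemma 4, so that each record of $\sigma'$ is contained in $\tau$ or straddles $\tau$. We count its records with clock below $\ell$.

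- At most $d$ of them are contained in $\tau$, because $\ell\le\lambda$.
- At most $d$ of them straddle $\tau$, because by Step 1 these belong to non-members.

So $\sigma'$ contains $a\ge m-2d$ records with clock at least $\ell$. A process has at most one record of each of the two kinds, so these records have $b\ge a/2$ distinct writers. By (1), $\sigma'$ certifies $\ell$. Since $K(\sigma')\le K(\sigma)$, Step 2 follows.

Combining (2) with Step 2, we obtain
$$\mathrm{rank}(\tau')\ge\min\{2c+2,\ 2\ell+1\}=\min\{2c+2,\ 2\lambda+1\}=\mathrm{rank}(\tau)+1.\qquad∎$$

*Proof of Theorem 9.* By Lemmas 5 and 6, we only have to consider direct calls $g\to g'$. Let them be made by $p$ and $p'$, with targets $U$ and $U'$. Let $\tau$ be the last scan of $g$ and $\sigma$ the first scan of $g'$. We apply Lemma 4.

In its first alternative, $K(\sigma)\ge U$. Then $U'[\mathit{era}]\ge U[\mathit{era}]$ and $U'[p']>K(\sigma)[p]\ge U[p]$, as required.

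In its second alternative, there is a blind scan $\sigma'$ whose records are all written after $\tau$, and
$$U'[\mathit{era}]\ge K(\sigma')[\mathit{era}]\ge\mathrm{rank}(\sigma')\ge1.$$
The value $U[\mathit{era}]$ is zero or the rank of a blind scan that precedes $\tau$. By Lemma 12, $U'[\mathit{era}]>U[\mathit{era}]$. ∎

## 6 Limits of Register Sharing

We now show that Theorem 7 is optimal. The same proof covers implementations whose comparisons access the memory.

**Theorem 13.** Consider a correct long-lived timestamp implementation for $n\ge2$ processes that uses $m$ registers and satisfies nondeterministic solo termination. If Compare reads only from a fixed set $Q$ of $k$ registers, then $n\le 2m+k$.

Fix such an implementation. A process may run unnoticed if its writes are overwritten before anyone reads them. The same memory is then compatible with several states of that process, which may cover different registers. We keep all these alternatives, for all processes at once, and choose among them only at the end.

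### 6.1 Boxes

**Definition 14.** A *box* consists of register contents $M$ and nonempty sets $\Sigma_1,\dots,\Sigma_n$ of states, such that $(M,s_1,\dots,s_n)$ is reachable for every choice of $s_p\in\Sigma_p$. We call these the configurations of the box. Let $S(p)$ be the set of registers covered by some state in $\Sigma_p$. The *weight* of the box is $(|S(n)|,|S(n-1)|,\dots,|S(1)|)$.

The initial configuration forms a box, and there are finitely many weights. For the rest of the section, fix a box of lexicographically maximal weight. A gain for one process thus outweighs any losses for processes with smaller numbers.

**Covers.** A *cover* of a register set $R$ is a set $B$ of $|R|$ processes together with the following data. For each $p\in B$, we choose a state $s_p\in\Sigma_p$ and a write enabled in $s_p$, so that every register of $R$ is written exactly once. The sequence $\beta$ of these writes is the *block write* of $B$.

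**Staying.** Let $B$ be a cover of $R$ and let $z$ be a process, which may belong to $B$. We say that $z$ *stays in $R$ after $B$* if there are a state $s_z\in\Sigma_z$ and a solo execution $\alpha$ of $z$ with these properties:

- if $z\in B$, then $s_z$ is the state chosen in the cover;
- $\beta\alpha$ can be performed from the configurations of the box in which $z$ and the members of $B$ are in their chosen states;
- $\alpha$ contains a complete getTS call, from invocation to response, and writes only to $R$.

### 6.2 Two Lemmas on Staying

The first lemma adapts the argument of [5]. Two processes cannot both stay, because the order of their calls could then be exchanged.

**Lemma 15.** Let $B_0,B_1$ be covers of $R$, and let $B_2$ be a cover of $R\cap Q$. Let $z_0,z_1$ be processes such that $B_0\cup\{z_0\}$, $B_1\cup\{z_1\}$ and $B_2$ are pairwise disjoint. Then for some $i\in\{0,1\}$, process $z_i$ does not stay in $R$ after $B_i$.

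*Proof.* Suppose that both stay, with solo executions $\alpha_0,\alpha_1$ containing complete calls $g_0,g_1$ that return $T_0,T_1$. We may assume that $\alpha_i$ ends with the response of $g_i$. By disjointness, the box has a configuration $C$ in which all the processes involved are in their chosen states. From $C$, consider
$$E_0=\beta_0\,\alpha_0\,\beta_1\,\alpha_1\,\beta_2\qquad\text{and}\qquad E_1=\beta_1\,\alpha_1\,\beta_0\,\alpha_0\,\beta_2,$$
where $\beta_i$ is the block write of $B_i$. Both are executions, because each of $\beta_0$ and $\beta_1$ overwrites everything that was written before it since $C$.

Every process has the same state after $E_0$ as after $E_1$. Registers outside $R$ are untouched, and $\beta_2$ overwrites $R\cap Q$. So the two final configurations agree on $Q$.

Let $z_0$ complete $\mathrm{Compare}(T_0,T_1)$ in a solo execution after $E_0$. It reads only from $Q$, so the same solo execution is possible after $E_1$. The answer must be true after $E_0$, where $g_0\to g_1$, and false after $E_1$, where $g_1\to g_0$. This is a contradiction. ∎

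The second lemma uses maximality. A process that leaves $R$ gains a new alternative, and only the processes in the block writes lose theirs.

**Lemma 16.** Let $B,B'$ be disjoint covers of $R$. Let $z\notin B'$ be a process with $S(z)\subseteq R$ that is the largest element of $B\cup B'\cup\{z\}$. Then $z$ stays in $R$ after $B$.

*Proof.* Let $\beta,\beta'$ be the block writes. Take $s_z\in\Sigma_z$, using the chosen state if $z\in B$. Start from a configuration of the box with all chosen states and perform $\beta$. By solo termination, $z$ then has a solo execution $\alpha$ in which it completes its pending call, if any, and performs a complete getTS.

Suppose that $\alpha$ writes outside $R$. Let $\alpha'$ be the prefix before the first such write, and let $s^*$ be the state of $z$ after $\alpha'$. Then $s^*$ covers a register outside $R$, which is not in $S(z)$.

Let $M'$ be the result of applying $\beta'$ to $M$, and define new sets of states:

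- $\Sigma'_z=\Sigma_z\cup\{s^*\}$;
- for $p\in(B\cup B')\setminus\{z\}$, the set $\Sigma'_p$ contains only the state of $p$ after its chosen write;
- $\Sigma'_p=\Sigma_p$ for every other process $p$.

We claim that this is a box with contents $M'$. Pick one of its configurations. To reach it, start from a configuration of the old box in which the members of $(B\cup B')\setminus\{z\}$ are in their chosen states and all processes outside $B\cup B'\cup\{z\}$ are already in their required states.

- If $z$ is required to be in $s^*$, start it in $s_z$ and perform $\beta\alpha'\beta'$.
- If $z$ is required to be in another state $s\in\Sigma_z$, start it in $s$. Perform the writes of $B\setminus\{z\}$, and then $\beta'$.

In both cases only registers in $R$ are written, and $\beta'$ comes last. So the final contents are $M'$, and the claim holds.

In the new box, $|S(z)|$ is larger and $S(p)$ is unchanged for all $p>z$. This contradicts maximality. Hence $\alpha$ writes only to $R$. ∎

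Lemma 16 applies whether or not $z$ belongs to $B$. We will use it once in each way, so that the largest process under consideration takes no part in either block write.

### 6.3 Proof of Theorem 13

Give each register *capacity* 3 if it is in $Q$, and capacity 2 otherwise. A register set $R$ has total capacity $\mathrm{cap}(R)=2|R|+|R\cap Q|$. For a set $A$ of processes, write $S(A)=\bigcup_{p\in A}S(p)$.

An *assignment* of $A$ maps each $p\in A$ to a register in $S(p)$ without exceeding any capacity. We apply Hall's theorem [9] with each register repeated according to its capacity. It says that an assignment of $A$ exists iff
$$|A'|\le\mathrm{cap}(S(A'))\quad\text{for all }A'\subseteq A.\tag{3}$$
If an assignment fills all registers of $R$ to capacity, then the processes assigned to $R$ split into two covers of $R$ and one cover of $R\cap Q$.

**At most one process has $S(p)=\emptyset$.** Suppose that two do. By Lemma 16 with $R=\emptyset$, each stays in $\emptyset$ after the empty cover. This contradicts Lemma 15. So the set $P=\{p:S(p)\ne\emptyset\}$ has at least $n-1\ge1$ elements, and $m\ge1$.

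**The set $P$ has an assignment.** Suppose not. Let $A\subseteq P$ be inclusion-minimal with $|A|>\mathrm{cap}(S(A))$, and put $R=S(A)$. Since $A$ is a nonempty subset of $P$, we have $R\ne\emptyset$ and hence $|A|\ge3$. Let $z_0$ be the largest and $z_1$ the second largest element of $A$.

By minimality, $A\setminus\{z_0\}$ satisfies (3), so it has an assignment. This assignment maps at least $\mathrm{cap}(R)$ processes into $R$, and so fills $R$ to capacity. Split $A\setminus\{z_0\}$ into covers $B_0,B_1$ of $R$ and a cover $B_2$ of $R\cap Q$, with $z_1\in B_1$. We apply Lemma 16 twice.

- With $(B,B',z)=(B_0,B_1,z_0)$, it shows that $z_0$ stays in $R$ after $B_0$.
- With $(B,B',z)=(B_1,B_0,z_1)$, it shows that $z_1$ stays in $R$ after $B_1$.

The sets $B_0\cup\{z_0\}$, $B_1$ and $B_2$ are pairwise disjoint, so this contradicts Lemma 15.

**The assignment leaves some capacity unused.** Otherwise $P$ splits into covers $B_0,B_1$ of the set $R$ of all registers and a cover $B_2$ of $Q$. Choose any $z_0\in B_0$ and $z_1\in B_1$. There is no register outside $R$, so by solo termination each $z_i$ stays in $R$ after $B_i$. This again contradicts Lemma 15.

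Hence $n-1\le|P|\le 2m+k-1$. ∎

Taking $k=m$ gives $m\ge n/3$ for every implementation. A static Compare can be evaluated locally, so taking $k=0$ gives $m\ge n/2$. Together with Theorem 7, this yields our main result.

**Corollary 17.** For every $n\ge2$, the space complexity of static long-lived timestamps is exactly $\lceil n/2\rceil$ registers. This holds for wait-freedom, for nondeterministic solo termination, and for every progress condition between them. For general implementations, the space complexity lies between $\lceil n/3\rceil$ and $\lceil n/2\rceil$.

## 7 Conclusion

One register serves exactly two processes in a static timestamp object. The upper bound holds because erasing an operation takes one process per register, and later operations learn of these writes. The lower bound holds because, with more processes, two disjoint groups can erase each other's operations in either order.

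We have not determined the exact constant in the other two classes. For general implementations, the gap between $n/3$ and $n/2$ comes from the third block write in Lemma 15, which hides the order of the two calls from Compare. For ordered timestamps, the answer lies between $n/2$ and $8n/9+1$, and we do not know whether transitivity costs any space. Finally, Lemma 6 gives no explicit bound on the steps of a call. It would be interesting to achieve the optimal space with polynomial step complexity.
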